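\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bs}{{\bar\sigma}}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\wout}{w^{\mathrm{out}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Hunting a rabbit with two hunters: PSPACE-completeness, and NP-hardness on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{Hunters and Rabbit} game, $k$ hunters shoot at $k$ vertices of a graph $G$ in every round, and an invisible rabbit moves along an edge between rounds. The \emph{hunting number} $h(G)$ is the least $k$ for which the hunters are sure to hit it. \\
Deciding whether $h(G)\le k$ was recently proved NP-hard, and then PSPACE-complete, by reductions in which $k$ grows with the graph. We prove that the problem is PSPACE-complete for every fixed $k\ge2$, even on simple bipartite graphs of bounded pathwidth. Since the case $k=1$ is polynomial, this classifies all values of $k$. \\
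We also prove that, for every fixed $k\ge 2$, the problem is NP-hard on trees. It follows that approximating $h(G)$ within a factor smaller than $3/2$ is PSPACE-hard in general and NP-hard on trees.
\end{abstract}
\maketitle

\section{Introduction}

The hunters and rabbit game is played on an undirected graph $G$ by $k$ hunters and a rabbit that they cannot see. In each round the hunters shoot at up to $k$ vertices of their choice. If the rabbit is not hit, it has to move to a neighboring vertex. The hunters win if some finite sequence of shots hits the rabbit whatever it does. The least $k$ for which they win is the \emph{hunting number} $h(G)$.

For example, one hunter loses on a cycle, because the rabbit always has two vertices to choose from. Two hunters win: one keeps shooting at a fixed vertex, and the other sweeps the remaining path in both directions.

The case $k=1$ was solved by Britnell and Wildon \cite{BW} and by Haslegrave \cite{Has}, whose characterization can be tested in polynomial time. Abramovskaya, Fomin, Golovach and Pilipczuk \cite{AFGP} introduced the hunting number, bounded it by the pathwidth plus one, and determined it for grids. On trees it is $O(\log n)$, and this order is attained \cite{AFGP,GM}. Hypercubes are treated in \cite{BG}. Dissaux, Fioravantes, Gahlawat and Nisse \cite{DFGN} showed that a monotone variant is polynomial on trees, and noted that the complexity of $h$ itself was open on that class.

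Ben-Ameur, Gahlawat and Maddaloni \cite{BGM} proved that computing $h(G)$ is NP-hard, even on bipartite graphs, and even up to an additive error $O(n^{1-\epsilon})$. Another proof of NP-hardness is due to Althoetmar, Schade and Sch\"urenberg \cite{ASS}. They work with the firefighting variant, in which the rabbit may stay in place (see also \cite{BL}), and they construct graphs whose shortest winning strategies have superpolynomial length. The strongest result so far is that of Ben-Ameur and Maddaloni \cite{BMpspace}: deciding whether $h(G)\le k$ is PSPACE-complete when $k$ is part of the input.

All these reductions use an unbounded number of hunters. The case of a constant $k\ge2$, in general and on trees, is raised in the concluding remarks of \cite{BGM}. On directed graphs one hunter is already enough for hardness \cite{BMdir,BMpspace}, but the proofs rely on the orientation. For comparison, the classical cops and robber game is EXPTIME-complete \cite{Kin}, and yet polynomial for each fixed number of cops.

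\smallskip
\noindent\textbf{Contributions and paper organization.}\\
Our main result is that deciding whether $h(G)\le k$ is PSPACE-complete for every fixed $k\ge 2$, even on simple bipartite graphs of pathwidth $O(k)$ (Theorem~\ref{th:main}). We also show that, for every fixed $k\ge2$, the problem is NP-hard on trees (Theorem~\ref{th:tree}). Both ranges of $k$ are best possible unless the corresponding complexity classes collapse to P. Both results give a multiplicative inapproximability bound of $3/2$.

In \cite{BMpspace} a configuration of the simulated system is encoded by the possible positions of the rabbit, and their number is proportional to $k$. Here it is encoded by the set of pendant subgraphs that are free of the rabbit behind one guarded vertex. The hunters are forced to copy this set back and forth between two such vertices, under a time limit.

Several ingredients come from earlier work. Paths that act as timers, combined with a packing problem, appear in \cite{BGM,ASS}, and time reversal is used in \cite{BMdir,BGM}. Our PSPACE-complete source problem is due to Wrochna \cite{Wro}. The argument with three branches in Section~\ref{sec:tree} adapts that of Parsons \cite{Par}.

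Section~\ref{sec:nota} fixes the notation and Section~\ref{sec:prel} collects preliminary results. Section~\ref{sec:main} proves PSPACE-completeness, Section~\ref{sec:tree} deals with trees, and Section~\ref{sec:conc} lists some open questions.

\section{Notation and some terminology}\label{sec:nota}

Graphs are finite and undirected. They may have loops, but no isolated vertices. We write $[n]=\{1,\dots,n\}$. If the hunters shoot at $W_t$ in round $t$, the \emph{rabbit territory} is $R_1=V(G)\setminus W_1$ and $R_t=N(R_{t-1})\setminus W_t$. The strategy is winning if some $R_t$ is empty.

We use an equivalent game on \emph{colored graphs}, in which each vertex has color $0$ or $1$. Adjacent vertices may have the same color. We put $\bs=1-\sigma$. Round $t$ has color $t \bmod 2$, and the rounds \emph{of a vertex} are those of its color. A \emph{step} consists of two consecutive rounds.

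A \emph{$k$-labeling} of an interval of rounds declares each vertex, in each of its rounds, to be \emph{dirty}, \emph{shot} or \emph{clean}. A vertex is \emph{threatened} in round $t$ if one of its neighbors (itself included, if it has a loop) was dirty in its last round before $t$. There are two rules:
\begin{itemize}
\item at most $k$ vertices are shot in each round;
\item a threatened vertex is never clean.
\end{itemize}
The labeling is \emph{winning} if all vertices are dirty in the first two rounds and clean in the last two. When we construct a labeling we only specify the shots, and an unshot vertex is dirty exactly when it is threatened. To \emph{guard} a vertex is to shoot it in each of its rounds.

A \emph{book} consists of a clique of looped vertices, its \emph{spine}, and of looped vertices of one color, its \emph{pages}. Apart from its loop, each page is adjacent exactly to the spine. The book is \emph{soiled} in a round in which a spine vertex is dirty. A \emph{clearing} of the book is an interval $(s,e]$ such that the book is soiled in round $s$ and in no round of $(s,e)$, and $e$ is the first round of the pages after $s$ in which no page is dirty. The \emph{work} of a clearing in a time interval is the number of pages that receive their first shot of the clearing in that interval.

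\section{Preliminary results}\label{sec:prel}

For a colored graph $H$, let $G_k(H)$ be obtained as follows. Every edge whose ends have the same color is replaced by $k+1$ new vertices of the other color, adjacent to both ends. In particular, a loop is replaced by $k+1$ pendant vertices. The graph $G_k(H)$ is simple and bipartite.

\begin{lemma}\label{lem:equiv}
$h(G_k(H))\le k$ if and only if $H$ has a winning $k$-labeling.
\end{lemma}
\begin{proof}
Take a winning strategy, add two idle rounds at each end, and consider only the rabbits that are on a vertex of color $t\bmod 2$ in round $t$. Call an unshot vertex of $H$ dirty if such a rabbit can be on it, and clean otherwise. The $k+1$ vertices that replace an edge cannot all be shot in one round, so this is a winning labeling.

Conversely, play the shots of a winning labeling. By induction, a surviving rabbit of the above parity can visit a vertex of $H$ only when that vertex is dirty. It visits $H$ at least once in every step, so it is hit. Repeating the shots with the opposite parity deals with the other rabbits.
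\end{proof}

The rules of a labeling have the following symmetry, which is immediate from the definition.

\begin{lemma}\label{lem:rev}
Reversing time and exchanging the labels dirty and clean turns a $k$-labeling into a $k$-labeling.
\end{lemma}

\begin{lemma}\label{lem:book}
Let a spine vertex of a book be clean in round $t$, and suppose that the book was last soiled before $t$ in round $s$. Then there is a clearing $(s,e]$ with $e<t$. In any clearing $(s,e]$ every page is shot, and every spine vertex is threatened in each of its rounds, hence guarded during $(s,e)$.
\end{lemma}
\begin{proof}
The whole spine is threatened in the step following $s$, so $t\ge s+3$. No page is dirty in its last round before $t$, so $e$ exists. Every page is threatened in its first round after $s$, and remains so until it is shot. From round $s+3$ to round $e$, the spine is threatened by a dirty page.
\end{proof}

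Given a digraph, a \emph{word} is the vertex sequence of a walk. A word is \emph{reachable} from another one if it can be obtained by changing one letter at a time, all intermediate sequences being words.

\begin{theorem}[Wrochna \cite{Wro}]\label{th:wro}
There is a fixed digraph for which it is PSPACE-complete to decide whether one given word is reachable from another.
\end{theorem}

Fix this digraph and an instance $\win,\wout$. We add a fixed marker at both ends of all words, so that a word is $w=w_0w_1\cdots w_n$ with $w_0$ and $w_n$ equal to the marker. The letters, marker included, are identified with $1,\dots,\lambda$. Until the end of Section~\ref{sec:main}, the constants in $O(\cdot)$ depend only on the digraph. We assume that $n$ is larger than a suitable constant.

A \emph{token} in \emph{cell} $i\in[n]$ is a triple $(i,a,b)$ such that $(a,b)$ is an allowed value of $(w_{i-1},w_i)$. Let $\cT$ be the set of tokens, and let $X(w)=\{(i,w_{i-1},w_i):i\in[n]\}$. With $Q=n^3$, the \emph{size} of $(i,a,b)$ is
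\[
Q^5+i^2Q^4+iQ^3+aQ^{(i-1)\bmod 3}+(\lambda-b)Q^{i\bmod 3}.
\]
Each inner letter cancels in the total size of $X(w)$, so this total is a number $\omega$ independent of $w$.

For $\sigma\in\{0,1\}$, partition the cells into the pairs $\{i,i+1\}$ with $1\le i<n$ and $i\equiv\sigma \pmod 2$, and the remaining singletons. Call these the \emph{$\sigma$-groups}. The size of a group is the total size of all the tokens in its cells. A \emph{$\sigma$-move} replaces $w$ by a word that differs from it only in positions congruent to $\sigma$ modulo $2$; it may leave $w$ unchanged. The letters of such a move can be changed one at a time. Hence reachability by moves is the same as reachability.

\begin{lemma}\label{lem:tok}
Let $w$ be a word and $Y$ a multiset of tokens. The multiset $(\cT\setminus X(w))+Y$ can be split into parts having the sizes of the $\sigma$-groups if and only if $Y=X(w')$ for a $\sigma$-move from $w$ to $w'$. Moreover, a multiset of tokens that has the size of one token consists of that token.
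\end{lemma}
\begin{proof}
For a $\sigma$-move, splitting according to the cells gives the required parts.

For the converse, compare two multisets of equal size, one of which has at most $2\lambda^2$ tokens. The leading term $Q^5$ forces them to have the same cardinality. No carry then occurs in base $Q$, so all their digit sums agree. This proves the last assertion.

It also shows that, in the part of a group $\{i,i+1\}$, the sum of $(j-i)(j-i-1)$ over the cells $j$ of the tokens is zero. So the part lies in this group, and the digit of $Q^3$ gives the correct number of tokens in each of the two cells. For a singleton group, use $(j-i)^2$ instead. Thus $Y$ has one token in each cell, and in each group it has the same three low digit sums as $X(w)$. In a singleton group the token is therefore unchanged. In a pair, the two outer letters are unchanged and the two tokens agree on the middle letter.
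\end{proof}

\section{On the complexity of hunting with a fixed number of hunters}\label{sec:main}

We build a colored graph $H$ that has a winning $2$-labeling if and only if $\wout$ is reachable from $\win$.

The graph has two \emph{hubs}, each carrying many books called \emph{jobs}. A guarded hub remembers which of its jobs are clear. Each hub also has a \emph{timer}, a path along which dirt runs towards the hub while jobs are being cleared. A timer can be rewound only when the other hub has been completed, and completing one hub normally erases the memory of the other. The hunters must therefore finish one hub while they start the other. The timers are so tight that this is possible only by performing a move.

\subsection*{Construction of $H$}

Let $S$ be the total size of $\cT$, and put
\[
D=\omega-n,\qquad F=3(2\omega+2D+S),\qquad W=S+\omega+2D+F .
\]
Each hub will have the following jobs, of total size $W$:
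\begin{itemize}
\item one job for each token of $\cT$, and one further \emph{spare} job for each token of $X(\wout)$, with the sizes of these tokens;
\item two \emph{big} jobs of size $D$, and one \emph{last} job of size $F$.
\end{itemize}
Let $\nu$ be the total number of jobs of both hubs, and let $N=\nu^2$.

For each $\sigma\in\{0,1\}$ we define a list of \emph{bins}, with sizes $b_1,\dots,b_M$:
\begin{itemize}
\item $b_1,\dots,b_n$ are the sizes of the tokens of $X(\win)$, and $b_{n+1}=2D$;
\item $b_{n+2},\dots,b_m$ are the sizes of the $\sigma$-groups;
\item $b_{m+1},\dots,b_{m+n}$ are the sizes of the tokens of $X(\wout)$, and $b_M=F$, where $M=m+n+1$.
\end{itemize}
Put $g_n=g_M=0$, and $g_i=1$ for all other $i$. Let $\ell_i=\sum_{j>i}(b_j-g_j)$. The dependence on $\sigma$ is left implicit. Note that
\[
\textstyle\sum_i b_i=\omega+W,\qquad \ell_{M-1}=F,\qquad \ell_m=F+D,\qquad \ell_0\le 4F/3,\qquad \omega\le F/6 .
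\]
Since $n$ is large, $D$ exceeds every $b_i$ with $i\notin\{n+1,M\}$.

All the vertices below have a loop, except the \emph{links}. For each $\sigma\in\{0,1\}$ the graph contains the following parts.

\smallskip\noindent\emph{Hub.} The hub $z_\sigma$ and its \emph{base} $a_\sigma$ are adjacent and have color $\sigma$.

\smallskip\noindent\emph{Jobs.} A job of size $s$ is a book with spine $\{z_\sigma,y\}$ and $sN$ pages of color $\sigma$. Its \emph{center} $y$ has color $\bs$. The centers of the two big jobs of $z_\sigma$ are adjacent.

\smallskip\noindent\emph{Timer.} The timer $T_\sigma$ is a path $c_0c_1\cdots c_L$ of color $\bs$, where $L=\ell_0N+\nu$. The hub $z_\sigma$ is adjacent to $c_0$ and $c_1$. We write $[x,y]$ for the \emph{segment} $c_x\cdots c_y$.
\begin{itemize}
\item For $1\le i<M$, every edge of $[(\ell_i-g_i)N,\ \ell_iN+2\nu]$ is \emph{soft}: it is replaced by one link, that is, a vertex of color $\sigma$ adjacent to both ends. If $g_i=1$, this segment is called \emph{gap $i$}.
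\item The edge $c_1c_2$ is replaced by two links. It is not called soft.
\item All other edges are \emph{hard}.
\end{itemize}

\noindent\emph{Obstacle.} Let $o=\ell_nN+\nu$. The obstacle of $T_\sigma$ is a book with spine $\{c_o\}$ and $3L^*$ pages of color $\sigma$, where $L^*$ is the larger of the two values of $L$.

\smallskip
Finally there are two books called \emph{gates}. The spine of the \emph{initial} gate consists of $a_0$, $a_1$ and a new vertex of color $1$. The spine of the \emph{final} gate consists of the two vertices $c_L$ and a new vertex of color $1$. Each gate has $3n_0$ pages of color $0$, where $n_0$ is the number of vertices of $H$ that are not gate pages. The construction takes polynomial time.

\subsection*{From a sequence of moves to a winning labeling}

\begin{proposition}\label{pro:yes}
If $\wout$ is reachable from $\win$, then $H$ has a winning $2$-labeling.
\end{proposition}
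\begin{proof}
We say that a timer is \emph{held at $i$} if $c_i$ is guarded and nothing before it on the timer is dirty, including the obstacle when $i>o$. As long as its hub is not dirty, the following operations are available.
\begin{itemize}
\item If the guard is withdrawn for $j$ steps, the timer can be held again at $i-j$.
\item Shooting $c_i$ and $c_{i+1}$ in the same round \emph{pushes} the guard to $i+1$. Starting with $c_0$ and $c_1$, the two shots of the timer's color can thus \emph{rewind} a dirty timer to $o$.
\item A soft edge can be crossed with one shot of each color: shoot the link, then $c_{i+1}$.
\end{itemize}
A hub is \emph{free} if its jobs are clear and its timer is held at some $i\ge2$. Then neither the hub nor its base needs a shot.

\smallskip\noindent\emph{Playing a bin.} Suppose that both hubs are guarded, $T_\sigma$ is held at $\ell_{i-1}N+\nu$, and $T_\bs$ is abandoned. A job of size $s$, at either hub, is cleared by guarding its center and shooting its pages one by one. This withdraws the guard of $T_\sigma$ for $sN+O(1)$ steps.

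The two big jobs of $z_\sigma$ are cleared one after the other, with one round in between in which both centers are shot. The hub $z_\bs$ is not shot in that round, so it and its jobs may become dirty. We guard $a_\bs$ during the second big job, then shoot $a_\bs$ and $z_\bs$ together, and guard $z_\bs$ again.

Thus $O(1)$ jobs of total size $b_i$ leave $T_\sigma$ held at $(\ell_i-g_i)N+\nu-O(1)$. If $i<M$, we then cross soft edges to bring it to $\ell_iN+\nu$.

\smallskip\noindent\emph{Start.} Clear the initial gate, move the guards from the bases to the hubs, and clear all jobs of $z_0$. Then shoot, in five consecutive rounds, the following pairs, where $c_0,c_1,c_2$ belong to $T_0$:
\begin{equation}\label{eq:foot}
\{c_0,c_1\},\quad \text{both links of }c_1c_2,\quad \{a_1,z_1\},\quad \text{both links of }c_1c_2,\quad \{z_1,c_2\}.
\end{equation}
Now $T_0$ is held at $2$, $z_0$ is free and $z_1$ is guarded. Rewind $T_1$ to $o$. Guard $z_0$, abandon $T_0$, clear the obstacle of $T_1$, and cross soft edges up to $o+\nu$.

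Perform \eqref{eq:foot} again. The hub $z_1$ is dirty in its first round only, and this dirt enters $T_1$. It is removed in the next three rounds of color $0$ by shooting $\{c_3,c_2\}$, $\{c_2,c_1\}$, $\{c_1,c_0\}$ on $T_1$. The guard of $T_1$ has been withdrawn for five steps, so it is still beyond $o$. Push it to $L$. Guard $z_0$, abandon $T_0$, and play bins $1,\dots,n$ of $T_1$ with the jobs $X(\win)$ of $z_1$.

\smallskip\noindent\emph{Moves.} We are now in the following situation, with $\sigma=1$ and $w=\win$: both hubs are guarded, $T_\sigma$ is held at $o$, and the jobs $X(w)$ of $z_\sigma$ are clear. Let $w'$ be obtained from $w$ by a $\sigma$-move.

Play bin $n+1$ with the big jobs of $z_\sigma$. By Lemma~\ref{lem:tok}, bins $n+2,\dots,m$ can be played with the jobs $\cT\setminus X(w)$ of $z_\sigma$ and the jobs $X(w')$ of $z_\bs$. Play the remaining bins with the spare jobs and the last job of $z_\sigma$. Then $T_\sigma$ is held at $\nu-O(1)$, so $z_\sigma$ is free. The two shots of color $\sigma$ rewind $T_\bs$ to $o$. After guarding $z_\sigma$ again, we are in the same situation with $\bs$ and $w'$. We continue until $w=\wout$.

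\smallskip\noindent\emph{End.} Play bin $n+1$ as before. Play bins $n+2,\dots,m$ with the jobs $\cT\setminus X(\wout)$ and the spare jobs of $z_\sigma$, and then clear its last job. Since $\ell_m=F+D$, the hub $z_\sigma$ is now free, with $T_\sigma$ held at $DN+\nu-O(1)$.

Rewind $T_\bs$ to $o$ and hold it there. Clear one big job of $z_\bs$, which leaves $T_\sigma$ held at $\nu-O(1)$. Shoot both big centers of $z_\bs$ in one round. This time $z_\sigma$ is not threatened, so its jobs stay clear. Now guard $z_\sigma$, abandon $T_\sigma$, and clear the other jobs of $z_\bs$. This takes $(W-D)N+O(\nu)$ steps, and $\ell_n\ge W-M>W-D+1$. So $z_\bs$ becomes free.

Rewind $T_\sigma$, which frees $z_\sigma$ as well. Push both timers to $L$, clearing the obstacles on the way, and clear the final gate.
\end{proof}

\subsection*{From a winning labeling to a sequence of moves}

We first use the gates to fix the direction of play.

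\begin{lemma}\label{lem:period}
If $H$ has a winning $2$-labeling, then it has a $2$-labeling of some interval with the following properties.
\begin{enumerate}
\item[(a)] In the first two rounds, every looped vertex outside the initial gate is dirty.
\item[(b)] In the last two rounds, every looped vertex outside the final gate is clean.
\item[(c)] No spine vertex of the initial gate is ever dirty, and no spine vertex of the final gate is ever clean.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a clearing of a gate, without its last round. The spine takes both shots of color $1$ and one shot of color $0$. A \emph{page round} is a round in which a page is shot; in such a round nothing outside the gate is shot.

Let $x,x'$ be looped vertices outside the gate, joined by an edge or through a link, and suppose that $x$ is dirty. A dirty looped vertex of color $1$ stays dirty. If $x$ and $x'$ both have color $0$, at most one of them is shot in a round, so one of them is always dirty. In all cases, after the next page round both vertices are dirty whenever they are not shot.

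Call the clearing \emph{early} if some looped vertex outside the gate is dirty at some time from its beginning to the round following its first page round. Call it \emph{late} otherwise. The graph outside the gate is connected. So in an early clearing, all its looped vertices are dirty in the last page round and the round after. In a late clearing they are all clean in the first page round and the round after.

Order the clearings of both gates chronologically; no two of them share a round of color $1$. If the other gate has not been cleared since it was last soiled, its spine vertices of color $1$ are neither clean nor shot, so the clearing is early. Hence the first clearing is early. The last one is late, because an early clearing soils the other gate.

Take an early clearing that is immediately followed by a late one, and suppose that it belongs to the initial gate. It soils the final gate. So the late clearing belongs to the final gate, whose spine is not clean before the end of that clearing. The initial gate is not soiled in between, as otherwise the second clearing would be early. This gives the required interval. If the early clearing belongs to the final gate, the same argument followed by Lemma~\ref{lem:rev} gives it.
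\end{proof}

From now on we fix such a labeling. Proceeding chronologically from the third round, we relabel as clean every dirty vertex that is not threatened and is not in the final spine. This preserves (a)--(c).

A hub is \emph{open} in a round in which it is clean, and \emph{closed} in its other rounds. If $z_\sigma$ is dirty, then $a_\sigma$ must be shot in its next round. Therefore:
\begin{equation}\label{eq:closed}
\text{if $z_\sigma$ is closed for $j$ steps, at least $j-1$ of their shots fall on }\{a_\sigma,z_\sigma\}.
\end{equation}

A segment of a timer is \emph{full} in a round if all its vertices are dirty. It is \emph{anchored} in an interval if, in each of its rounds, one of its vertices is not clean. A segment containing $c_L$ is always anchored. A \emph{window} is a segment with three vertices and two hard edges.

\begin{lemma}\label{lem:timer}\leavevmode
\begin{enumerate}
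\item[(a)] Once a window of $T_\sigma$ is full, it contains a dirty vertex for as long as $z_\bs$ remains closed.
\item[(b)] Let a clearing of a job or an obstacle do work $a$ in a subinterval $I$. Let $J$ be a segment anchored in $I$, with $|J|\le a-O(1)$. Then $J$ is full in some round of $I$ in each of the following cases:
\begin{enumerate}
\item[(b1)] both hubs are closed in $I$, and $J$ avoids the spine of the book;
\item[(b2)] $J$ lies in $T_\sigma$ and has no soft edge, $z_\bs$ is closed in $I$, and the book is a job of $z_\bs$ or the obstacle of $T_\bs$.
\end{enumerate}
\item[(c)] If both hubs are closed in an interval common to the clearings of two jobs or obstacles, then each of them does work $O(1)$ in that interval.
\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{attack} on $J$ is a shot on one of its vertices, or the simultaneous shooting of all links of one of its edges. Let $\delta(t)$ be the number of dirty vertices of $J$ in round $t$. If $J$ has both dirty and non-dirty vertices in round $t-2$, then some edge of $J$ joins the two kinds, and so
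\begin{equation}\label{eq:count}
\delta(t)\ge \delta(t-2)+1-(\text{number of attacks on $J$ in rounds $t-1$ and $t$}).
\end{equation}
This also holds if $\delta(t-2)=0$ and some vertex of $J$ is not clean in round $t$.

(a) In the $j$ rounds of the timer that follow the last one in which the window was full, it receives at most $j+1$ shots, by \eqref{eq:closed}. Inductively, \eqref{eq:count} applies to all these rounds but the first, and $\delta\ge 3+(j-1)-(j+1)=1$.

(b) Let $I$ have $j$ steps. In case (b1), the hubs and bases take $2j-O(1)$ of the $4j$ shots. The center or $c_o$ takes $j-O(1)$ shots, and the pages take at least $a$. So there are at most $j-a+O(1)$ attacks.

In case (b2), a spine vertex of color $\sigma$ is guarded, so the two links of $c_1c_2$ are not shot together. Among the $2j$ shots of color $\bs$, at least $j-O(1)$ fall on $\{a_\bs,z_\bs\}$ and at least $a$ on pages. Again there are at most $j-a+O(1)$ attacks.

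In both cases, if $J$ were never full, \eqref{eq:count} would increase $\delta$ by more than $|J|$.

(c) The hubs, the bases and the two other spine vertices take all but $O(1)$ of the shots.
\end{proof}

List the rounds in which a hub is open, and cut this list into maximal series that concern the same hub. Let the $r$-th series begin in round $\alpha_r$ and end in round $\beta_r$, and let $\beta_0$ be the round preceding the labeling. The $r$-th \emph{run} is the interval $(\beta_{r-1},\beta_r]$. When discussing it, we write $z_\sigma$ for the hub of the $r$-th series. Thus $z_\bs$ is closed in $(\beta_{r-1},\alpha_{r+1})$, and both hubs are closed in $(\beta_{r-1},\alpha_r)$.

By Lemma~\ref{lem:book}, each job of $z_\sigma$ has a clearing that follows its last soiling before $\alpha_r$. Let $\cC_r$ be the set of these clearings. If the $r$-th series is the last one, put $\cC_{r+1}=\emptyset$. In the last round of a clearing of $\cC_r$, the two shots are on $z_\sigma$ and on a page.

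\begin{lemma}\label{lem:switch}
There is a round $u_r<\alpha_r$ in which both big centers of $z_\sigma$ are shot, with the following property. The clearing in $\cC_r$ of one big job ends by round $u_r+1$, and its center is guarded from the beginning of that clearing until $u_r$.
\end{lemma}
\begin{proof}
Let $y'$ be the center whose clearing ends first, in round $e$, and let $y$ be the other one. If $y$ were clean in round $e-1$, then its pages would not be dirty. Since dirty vertices are threatened, its job would then stay clear until $\alpha_r$, and its clearing would have ended before $e$. So $y$ is not clean in round $e-1$.

Let $u_r\ge e-1$ be the first round of $y$ in which it is not dirty. Then $y$ is shot in round $u_r$. The center $y'$ is threatened up to $u_r$, first by its own clearing and then by $y$, and it is not dirty. So it is guarded.
\end{proof}

At the end of run $r$, the \emph{credit} of a job of $z_\bs$ is the work done up to $\beta_r$ by its clearing in $\cC_{r+1}$, divided by $N$ and rounded to a nearest integer. Let $\kappa_r$ be the sum of the credits. Apply Lemma~\ref{lem:timer}(c) after $\beta_r$. It shows that, with at most one exception, each clearing of $\cC_{r+1}$ does work $O(1)$ before $\beta_r$ or work $O(1)$ after $\beta_r$.

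Run $r$ is \emph{overdue} if the segment $[0,4]$ of $T_\sigma$ is full in one of its rounds.

\begin{proposition}\label{pro:inv}
Suppose that $\wout$ is not reachable from $\win$. Then every run $r$ satisfies:
\begin{enumerate}
\item[(i)] some window of $T_\sigma$ that lies before all soft edges is full in some round of the run.
\end{enumerate}
If $r$ is not the last run, then in addition:
\begin{enumerate}
\item[(ii)] $u_{r+1}>\beta_r$;
\item[(iii)] if the run is overdue, then $\kappa_r=0$;
\item[(iv)] if it is not overdue, then either $\kappa_r\le\omega-1$, or the credit consists exactly of whole jobs whose tokens form $X(w)$ for a word $w$ reachable from $\win$;
\item[(v)] if it is not overdue, then the segment $[o,o+\nu+2]$ of $T_\bs$ is anchored in $(\beta_r,\alpha_{r+1})$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $r$.

\smallskip\noindent\emph{Overdue runs.} The first run is overdue. In any overdue run, (i) holds with the window $[2,4]$. Consider the last round of the run in which $[0,4]$ is full. Neither $c_0$ nor $c_1$ is dirty in round $\beta_r-1$. In the first later round in which neither is dirty, both are threatened, hence shot. The closed hub $z_\bs$ is then unshot, hence dirty. So all clearings of $\cC_{r+1}$ begin after that round.

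By Lemma~\ref{lem:timer}(a) the segment $[0,4]$ stays anchored, and it is not full again before $\beta_r$. By (b2), each clearing of $\cC_{r+1}$ therefore does work $O(1)$ up to $\beta_r$. This gives (ii) and (iii).

\smallskip
Assume from now on that run $r$ is not overdue. By (ii) for the previous run, $u_r$ lies in $(\beta_{r-1},\alpha_r)$. So $z_\bs$ is dirty in round $u_r$, and all clearings of $\cC_{r+1}$ begin after $u_r$.

\smallskip\noindent\emph{Step 1: the order of the jobs.} The \emph{load} of a clearing of $\cC_r$ is the size of its job minus its credit from the previous run. The load of a clearing of $\cC_{r+1}$ is the size of its job. Let $e^*$ be the end of the clearing in $\cC_r$ of the last job. Its load is at least $F-\omega$.

List the clearings of $\cC_r\cup\cC_{r+1}$ that have positive load and end by $e^*$. Let their ends be $e_1<\dots<e_q=e^*$, let their loads be $s_1,\dots,s_q$, and put $e_0=\beta_{r-1}$.

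By Lemma~\ref{lem:timer}(c), no clearing contains the part after $e_0$ of another listed clearing, and overlaps contain work $O(1)$. Hence the exceptional clearing in the definition of the credit, if its load is positive, comes first in the list. For $j\ge2$, the number $s_j$ is the full size of a job, and the $j$-th clearing does work at least $s_jN-O(1)$ in $(e_{j-1},e_j]$. For $j=1$ this work is at least $s_1N-N/2-O(1)$. A clearing of $\cC_r\cup\cC_{r+1}$ that ends after $e^*$ does work $O(1)$ before $e^*$.

\smallskip\noindent\emph{Step 2: the progress of the timer.} Put $x_0=\ell_0$ if the previous run was overdue, and $x_0=\ell_n$ otherwise. Put $x_j=x_{j-1}-s_j$, with one exception. If $x_{j-1}-s_j=\ell_i-1$ and $g_i=1$, put $x_j=\ell_i$ and say that gap $i$ is \emph{used}. Jobs have size at least $2$, so the sequence $(x_j)$ decreases and no gap is used twice.

We claim that, for $j\ge1$, we have $x_j\ge0$ and a window of $T_\sigma$ starting at $x_jN+\varepsilon_j$ is full in some round of $(e_{j-1},e_j]$. Here $2\nu\le\varepsilon_j\le N/2+O(\nu)$, and $\varepsilon_j=O(\nu)$ once a gap has been used.

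At the start, either $c_L$ or property (v) of the previous run provides an anchored segment of length $O(\nu)$ that ends within $O(\nu)$ of $x_0N$. Later, the previous window is anchored by Lemma~\ref{lem:timer}(a). Apply (b1) to the segment that ends with this anchor and whose length is the work of the $j$-th clearing, less $O(1)$. This segment becomes full. If $x_{j-1}-s_j<0$, it can be taken to contain $[0,4]$, and the run would be overdue. If gap $i$ is used, it contains the window starting at $\ell_iN+2\nu$. Otherwise it contains a window starting at $x_jN+\varepsilon_j$, where the offset has grown by $O(1)$, and by a further $N/2$ if $j=1$. No soft edge lies there. This proves the claim.

Now $x_q\le \ell_0-(F-\omega)\le F/2$, and all soft edges lie beyond $(F-1)N$. This proves (i).

\smallskip\noindent\emph{Step 3: after the last job.} Let $R$ be the total size of the jobs whose clearings in $\cC_r$ end after $e^*$. Let $a$ be the work of $\cC_{r+1}$ in $(e^*,\beta_r]$. We claim that
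\begin{equation}\label{eq:rest}
RN+a\le x_qN+\varepsilon_q+O(\nu).
\end{equation}
The segment of $T_\sigma$ from $c_2$ to the end of the last window is anchored and has only hard edges. Up to $O(1)$ per job, each unit of work after $e^*$ uses a distinct shot of color $\bs$: on a page for $\cC_{r+1}$, and on the center for $\cC_r$. By \eqref{eq:closed} and \eqref{eq:count}, the segment has been full by the time this work reaches its length plus $O(\nu)$.

From then on $[0,4]$ is anchored, and it is never full in the run. By (b1) and (b2), each clearing does only $O(1)$ further work up to $\beta_r$. This proves \eqref{eq:rest}.

\smallskip\noindent\emph{Step 4: the balance.} Let $P$ be the total size of the listed jobs from $\cC_{r+1}$, so that $\kappa_{r-1}+s_1+\dots+s_q=W-R+P$. Put $d=0$ if the previous run was overdue, and $d=\omega-\kappa_{r-1}\ge0$ otherwise. Let $\Delta$ be $d$ plus the number of unused gaps $i$ with $\ell_i<x_0$. The definition of the $\ell_i$ gives
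\begin{equation}\label{eq:bal}
x_q=\omega+R-P-\Delta .
\end{equation}
By \eqref{eq:rest}, the work of $\cC_{r+1}$ up to $\beta_r$ is at most $(\omega-\Delta)N+\varepsilon_q+O(\nu)$. If some gap is used, then $\kappa_r\le\omega-\Delta$. If none is used, then $\Delta>n$ and $\kappa_r\le\omega-\Delta+1$. So $\kappa_r\le\omega-1$ unless $\Delta=0$.

Suppose that $d=0$, and that all gaps $i\le i_0$ with $\ell_i<x_0$ are used, where $i_0\in\{m,M-1\}$. Then all loads are full sizes. When such a gap $i$ is used, the sum of $\kappa_{r-1}$ and of the loads so far equals $b_1+\dots+b_i$. So the listed jobs fill the bins up to $i_0$ exactly. If the previous run was not overdue, they start with bin $n+1$, and the credit is $X(w)$ for a reachable word $w$. If it was overdue, they start with bin $1$, and bins $n$ and $n+1$ are merged.

Suppose also that both big jobs of $z_\sigma$ are among these jobs. They fit only in bin $n+1$, merged or not, and they leave no room for a third big job. All the other jobs in these bins thus carry tokens. By Lemma~\ref{lem:tok}, each bin that has the size of one token contains that token. In particular, after an overdue run the first $n$ bins contain $X(w)$ with $w=\win$.

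\smallskip\noindent\emph{Step 5: proof of (iv).} It remains to treat $\Delta=0$. Then gap $M-1$ is used, so $x_{q-1}=F$ and $x_q=0$. By \eqref{eq:rest} and \eqref{eq:bal}, we have $R=0$, $a=O(\nu)$ and $P=\omega$. So the new credit consists exactly of the listed jobs from $\cC_{r+1}$. Let $Y$ be the multiset of their tokens.

By Step 4 with $i_0=M-1$, bins $m+1,\dots,m+n$ contain $X(\wout)$, which cancels the tokens of the spare jobs. So bins $n+2,\dots,m$ contain $(\cT\setminus X(w))+Y$. By Lemma~\ref{lem:tok}, $Y=X(w')$ for a reachable word $w'$.

\smallskip\noindent\emph{Step 6: proof of (ii).} Suppose that $u_{r+1}\le\beta_r$. A big clearing of $\cC_{r+1}$ lies between $u_r$ and $u_{r+1}+1$, so $u_{r+1}>u_r+1$. If $u_{r+1}<\alpha_r$, then $z_\sigma$ is dirty in round $u_{r+1}$, and all clearings of $\cC_r$ begin after it. This contradicts Lemma~\ref{lem:switch}. So $u_{r+1}\ge\alpha_r$.

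The center of that big clearing has color $\sigma$, and it is guarded from the beginning of the clearing until $u_{r+1}$. It is not shot in round $e^*<\alpha_r$. Hence the clearing begins after $e^*$, and $a\ge DN-O(1)$. By \eqref{eq:rest} we get $x_q\ge R+D$, and then \eqref{eq:bal} gives $P+\Delta\le n$.

In particular some gap is used, so $q\ge2$ and $x_{q-1}=x_q+F\ge\ell_m$. None of the $n$ gaps $m+1,\dots,m+n$ is therefore used. It follows that $P=0$, that $d=0$, and that all earlier gaps below $x_0$ are used.

Since $b_1+\dots+b_m=W-F$, the credit and the bins up to $m$ account for all jobs of $z_\sigma$ except the last one. By Step 4 with $i_0=m$, bins $n+2,\dots,m$ contain $(\cT\setminus X(w))+X(\wout)$. By Lemma~\ref{lem:tok}, $\wout$ is reachable, a contradiction.

\smallskip\noindent\emph{Step 7: proof of (v).} By (b1), the segment $[o,L]$ of $T_\bs$ becomes full during the $q$-th clearing, so the obstacle of $T_\bs$ is soiled. After that, $c_o$ is not clean until a clearing of this obstacle has ended. Suppose that such a clearing ends before $\alpha_{r+1}$. By Lemma~\ref{lem:timer}(c), it does work $O(1)$ before $e^*$.

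Apply (b2) to the segment of $T_\sigma$ from $c_0$ to the end of the last window. This segment is full before the clearing has done work $L^*+O(1)$. As the run is not overdue, this happens after $\beta_r$. Both hubs are therefore closed during the rest of the clearing. By (b1), the segment $[o+1,L]$ of $T_\bs$ becomes full before the clearing ends. It contains the window $[o+\nu,o+\nu+2]$, which keeps a dirty vertex until $\alpha_{r+1}$ by Lemma~\ref{lem:timer}(a).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every fixed $k\ge2$, deciding whether $h(G)\le k$ is PSPACE-complete, even for simple bipartite graphs of pathwidth $O(k)$.
\end{theorem}
\begin{proof}
Membership in PSPACE is known \cite{BGM,BMpspace}: guess the shots and store only the current territory.

If $\wout$ is reachable, then $H$ has a winning $2$-labeling by Proposition~\ref{pro:yes}. Suppose that $\wout$ is not reachable and that a winning labeling exists. The interval of Lemma~\ref{lem:period} ends with some round $\beta_r$. By Proposition~\ref{pro:inv}(i) and Lemma~\ref{lem:timer}(a), a vertex of $T_\sigma$ other than $c_L$ is dirty in round $\beta_r-1$. This contradicts Lemma~\ref{lem:period}(b).

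By Lemma~\ref{lem:equiv} and Theorem~\ref{th:wro}, it is thus PSPACE-hard to decide whether $G=G_2(H)$ satisfies $h(G)\le2$. Delete from $G$ the hubs, the spines of the gates and the two vertices $c_o$. Each remaining component is either a chain of gadgets of bounded size or a graph of bounded treedepth. So $G$ has bounded pathwidth.

For $k>2$, join $G$ completely to a clique of $k-2$ looped vertices, and take the tensor product with $K_2$. The first operation increases the hunting number by exactly $k-2$, and the second preserves it \cite[Lemmas 3.4 and 3.2]{BGM}. The resulting graph is simple, bipartite and of pathwidth $O(k)$.
\end{proof}

\begin{corollary}\label{cor:apx}
Let $\epsilon>0$ and $c$ be constants. Unless $\mathrm P=\mathrm{PSPACE}$, no polynomial-time algorithm computes a number between $h(G)$ and $(3/2-\epsilon)h(G)+c$.
\end{corollary}
\begin{proof}
The tensor product with a looped clique on $p$ vertices multiplies the hunting number by $p$ \cite[Lemma 3.3]{BGM}. For large fixed $p$, such an algorithm would distinguish the value $2p$ or less from the value $3p$ or more.
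\end{proof}

\section{Hunting the rabbit on a tree}\label{sec:tree}

The timers above are paths of one color, and these create cycles in $G_k(H)$. In this section $H$ is a properly colored tree with a loop at every vertex, so that $G_k(H)$ is a tree.

We reduce from \textsc{3-partition}. Given positive integers $a_1,\dots,a_{3m}$ with sum $mB$ and $B/4<a_i<B/2$, it asks whether they can be split into $m$ sets of sum $B$. It is NP-hard even when $B$ is polynomially bounded \cite{GJ}. We first turn it into a scheduling problem that tolerates a few omissions.

Let $R=(m+B)^3$, which we may assume to be large. For $r\in[R]$, a \emph{stretch with letter $r$} is the pair $(r,2R+1-r)$ repeated $BR$ times. Write down the stretches with letters $1,\dots,R$, and repeat this $m$ times. This gives a sequence of \emph{slots} $v_1,\dots,v_K$, where $K=2mBR^2$.

For $r\in[R]$ and $i\in[3m]$, the \emph{job} $(r,i)$ consists of $a_iR$ \emph{tasks} of value $r$ and $a_iR$ tasks of value $2R+1-r$. There are $K$ tasks in all. Put
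\[
\Lambda=80R,\qquad \varphi(v)=40R+10v,\qquad L=(K+1)\Lambda .
\]
A task of value $v$ has \emph{length} $\Lambda+\varphi(v)-5$. The \emph{stops} are the numbers $j\Lambda$ for $0\le j\le K+1$, and the numbers $j\Lambda+\varphi(v_j)$ for $j\in[K]$.

A \emph{partial schedule} omits at most four jobs, and at most four tasks of each other job. It orders the remaining tasks so that those of each job are consecutive. It starts at position $0$, and a task of length $a$ replaces the position $p$ by the largest stop not exceeding $p+a-4$.

\begin{lemma}\label{lem:sched}
If some partial schedule ends before $L$, then the \textsc{3-partition} instance has a solution.
\end{lemma}
\begin{proof}
Call a task \emph{regular} if it starts at some $(j-1)\Lambda$ and has value at most $v_j$. It then ends at $j\Lambda$, and we say that it uses slot $j$. Every other task advances the position by at least $5\Lambda/4$. Define the \emph{excess} of a task as its advance divided by $\Lambda$, minus one.

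At most $8BR+12mR$ tasks are omitted, so the total excess is at most $8BR+12mR+1$. Hence there is a letter $r$ such that no job $(r,i)$ is omitted and these jobs have total excess $O(e)$, where $e=m+B$.

Consider a job $(r,i)$. All but $O(e)$ of its tasks are regular, and they use slots in a set of $a_iR+O(e)$ consecutive pairs. Let $n_<$, $n_=$ and $n_>$ count the pairs of this set whose letter is smaller than, equal to and larger than $r$. A task of value $2R+1-r$ can use only the second slot of a pair with letter at most $r$. No task of the job can use the first slot of a pair with letter smaller than $r$. Thus
\[
n_<+n_=\ge a_iR-O(e),\qquad n_<+2n_=+2n_>\ge 2a_iR-O(e).
\]
It follows that $n_>=O(e)$ and $n_<=O(e)$. So the job uses $2a_iR-O(e)$ slots of a single stretch with letter $r$.

The jobs assigned in this way to one stretch satisfy $2R\sum a_i\le 2BR+O(me)$, hence $\sum a_i\le B$. There are $m$ stretches with letter $r$, which gives the partition.
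\end{proof}

A \emph{tower} is a rooted tree with all leaves at depth $3$, in which every internal vertex has at least five children. Its root has color $0$. A \emph{trap} is a tower in which every internal vertex has exactly five children.

\smallskip\noindent\textbf{Construction of $H$.} Take a path $q_0q_1\cdots q_{2L}$, where $q_0$ has color $0$.
\begin{itemize}
\item For each stop $p\notin\{0,L\}$, the vertex $q_{2p}$ is the root of a trap.
\item Each of $q_0$ and $q_{2L}$ is the root of a tower whose internal vertices have $5$, $5$ and $L+1000$ children on the three levels.
\item A path of length $1000$ joins $q_2$ to the root $z$ of one more tower. The children of $z$ are the jobs, the children of a job are its tasks, and a task of length $a$ has $a$ leaves.
\end{itemize}
We call $q_0$, $q_{2L}$ and $z$ the \emph{main roots}.

\begin{proposition}\label{pro:treeyes}
If the \textsc{3-partition} instance has a solution, then $H$ has a winning $2$-labeling.
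\end{proposition}
\begin{proof}
A tower is cleared by guarding its root, one child and one grandchild at a time, and shooting the leaves one by one. For a trap this takes fewer than $400$ rounds. A guard moves along a path with one shot of each color, by shooting consecutive vertices in consecutive rounds.

Clear the tower at $q_{2L}$, and move the guard to $q_2$, clearing the traps on the way. Then guard $z$. The solution gives an order of the tasks in which the tasks of each job are consecutive and the $j$-th task has value $v_j$. Clear them in this order, guarding the current job.

During the $j$-th task, of length $a$, the guard of the path is withdrawn for $a$ steps. It was at $q_{2(j-1)\Lambda}$, or at $q_2$ if $j=1$. So it can be put back strictly between the stops $j\Lambda$ and $j\Lambda+\varphi(v_j)$. One shot of each color is then available, and we use them to move this guard to $q_{2j\Lambda}$.

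After the last task, move the guard from $z$ along the path of length $1000$ to the neighbor of $q_2$. Then move the other guard towards $q_2$. To clear a trap on the way, withdraw the first guard. The dirt covers fewer than $400$ edges towards $z$, and this is undone afterwards. Once the two guards meet, move on to $q_0$ and clear its tower.
\end{proof}

A \emph{sweep} of a vertex is an interval $[s,t]$ such that the vertex is dirty in round $s$, clean in round $t$, and guarded in between. A child of this vertex is dirty or shot in round $s+1$, and clean or shot in round $t-1$. So in a $2$-labeling, all but at most four children have a sweep inside $[s+1,t-1]$.

For each sweep of the root of a tower, fix such nested sweeps on all three levels. For each selected leaf, fix a round of its sweep in which it is shot, and call it a \emph{peak}. At a peak $t$, the leaf and its grandparent are shot in round $t$, and its parent and the root are shot in rounds $t-1$ and $t+1$. Nothing else is shot in these three rounds. Every sweep of a root has a peak, so it cannot lie inside a sweep of the root of another tower. Hence:
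\begin{quote}
$(*)$ If the root of a tower is dirty during a sweep of another root, then it is not clean later in that sweep.
\end{quote}
The \emph{span} of a sweep extends from the round before its first peak to the round after its last peak. At both ends of a span, the other roots are not shot. In particular, different spans are disjoint.

\begin{lemma}\label{lem:cross}
Suppose that the \textsc{3-partition} instance has no solution. Let $v,v',v''$ be the main roots in any order. If $v'$ is dirty at the beginning of a span of $v$, then $v''$ is not clean at its end.
\end{lemma}
\begin{proof}
Consider a selected vertex $y$ at depth $2$ below $v$, with $a$ leaves. It has at least $a-4$ peaks. From the round before the first of them to the round after the last, the only vertices of color $0$ that are shot are $v$ and $y$. On a path outside the tower of $v$, dirty vertices of color $0$ therefore stay dirty, and the dirt advances by two edges at each of these peaks. By $(*)$, a root that has been dirty earlier in the sweep is dirty just before the first of these peaks.

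If $v\ne z$, one such vertex $y$ suffices to carry the dirt from $v'$ to $v''$, and $(*)$ concludes.

Let $v=z$. By Lemma~\ref{lem:rev} we may assume that $v'=q_0$. A task is guarded between two of its peaks, and so is a job. So no peak of another task, respectively of another job, occurs in between. The selected tasks, ordered by their peaks, thus form a partial schedule. By induction, whenever this schedule reaches a stop $p$, the vertex $q_{2p}$ has been dirty in the span. By Lemma~\ref{lem:sched} the schedule reaches $L$, and $(*)$ concludes.
\end{proof}

\begin{proposition}\label{pro:treeno}
If the \textsc{3-partition} instance has no solution, then $H$ has no winning $2$-labeling.
\end{proposition}
\begin{proof}
Suppose that it has one, and consider the spans of the main roots. At the end of the last span, the two other main roots are clean, since otherwise they would need a later sweep. Take the first span at whose end another main root is clean. Say that it belongs to $v$, and that $v''$ is clean at its end.

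By $(*)$ and Lemma~\ref{lem:cross}, both $v'$ and $v''$ are clean at its beginning. Consider their last sweeps before that time, and take the one with the later span. At the end of that span, the other one of $v',v''$ is neither shot nor dirty. So it is clean, which contradicts our choice.
\end{proof}

The last lemma adds one hunter without creating a cycle.

\begin{lemma}\label{lem:plus}
Let $H$ be a properly colored tree with a loop at every vertex, and let $k\ge2$ be fixed. One can build in polynomial time a tree $H^+$ of the same kind that has a winning $(k+1)$-labeling if and only if $H$ has a winning $k$-labeling.
\end{lemma}
\begin{proof}
Let $d=|V(H)|+2$ and $\mu=2d(k+1)+1$. Take a root of color $0$ with $\mu$ children. Join each child to a vertex of color $0$ in each of $\mu$ new copies of $H$. If $H$ has a winning $k$-labeling, guard the root and one child at a time, and clear the copies in turn.

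Conversely, in a winning $(k+1)$-labeling, a sweep of the root contains a sweep $[s,t]$ of some child. One of the copies below this child receives no shot in the $d$ rounds after $s$ or in the $d$ rounds before $t$. These two periods neither overlap nor touch, since otherwise the copy would threaten the child in round $t$. The copy is entirely dirty in the last two rounds of the first period. By Lemma~\ref{lem:rev}, it is entirely clean in the first two rounds of the second period. In between, the root and the child are guarded, so the copy receives at most $k$ shots per round.
\end{proof}

\begin{theorem}\label{th:tree}
For every fixed $k\ge2$, deciding whether $h(T)\le k$ is NP-hard for trees $T$. In particular, it is NP-hard to approximate the hunting number of a tree within a factor smaller than $3/2$.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{pro:treeyes} and~\ref{pro:treeno} with $k-2$ applications of Lemma~\ref{lem:plus}, and then apply Lemma~\ref{lem:equiv}. The second statement follows from the case $k=2$.
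\end{proof}

\section{Concluding remarks}\label{sec:conc}

The complexity of deciding whether $h(G)\le k$ is now known for every fixed $k$: it is polynomial for $k=1$ and PSPACE-complete for $k\ge2$.

On trees we have only proved NP-hardness. We do not know whether the problem is in NP or PSPACE-complete there, even for two hunters. Our trees have vertices of large degree, so trees of bounded degree also remain to be studied.

The proof of Theorem~\ref{th:main} uses the parity of the rabbit's walk in an essential way, since a timer of one color cannot in general be held with a shot of the other color. It therefore does not settle the firefighting game with a fixed number of firefighters.

Finally, it would be interesting to know whether the factor $3/2$ in Corollary~\ref{cor:apx} can be replaced by an arbitrary constant.

\end{document}
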